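\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\title{Degeneration of Sheaves along an Arbitrary Double Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

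\begin{document}
\maketitle

\begin{abstract}
For every projective simple degeneration of a surface to a union of two surfaces along a smooth curve, we construct a proper Deligne--Mumford stack of higher rank sheaves with a section on expansions. It carries a virtual class, and we prove a degeneration formula in terms of relative moduli stacks of the two components. The surfaces need not be fibered, the double curve may be disconnected or have nonzero self-intersection, and no coprimality is assumed. In the absence of strictly semistable sheaves, the formula computes invariants of a Gieseker moduli space of the smooth fiber.
\end{abstract}

\section{Introduction}

Let $\CX\to B$ be a \emph{simple degeneration} of complex surfaces. By this we mean a flat projective morphism from a smooth threefold to a smooth curve whose fibers are smooth and connected, except for one reduced fiber $X_0=Y_1\cup_DY_2$. Here $Y_1,Y_2$ are smooth irreducible surfaces meeting transversally, and $D$ may be disconnected. A problem of Donaldson \cite{Don}, as formulated in \cite{Ku}, asks for a moduli theory of higher rank sheaves on $X_0$ with two features.
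\begin{enumerate}[label=\Roman*.]
\item Its invariants are those of the smooth fibers.
\item It can be assembled from relative theories of $(Y_1,D)$ and $(Y_2,D)$.
\end{enumerate}
Kuhn \cite[Theorems 1.2 and 1.3]{Ku} obtains both when $X_0$ is fibered over a nodal curve, $D$ is a fiber, and the rank is coprime to the fiber degree. We construct such a theory without any of these hypotheses.

Fix a relatively ample $H$, a line bundle $L$ on $\CX$, and integers $r\ge2$ and $\chi$. Number the components so that $n:=D^2\geq0$ on $Y_1$. Then
\[h:=nH|_{Y_2}+(H\cdot D)D\]
is a nef class on $Y_2$ orthogonal to $D$. It induces a nef class $\bar h$ on the generic fiber (\S\ref{ss:pic}). A \emph{pair} is a sheaf together with a section.

\begin{definition}[cf.\ Definitions \ref{def:adm} and \ref{def:stable}]
A pair on an expansion of $X_0$ is \emph{stable} if
\begin{enumerate}[label=\roman*)]
\item it is torsion-free, and is locally free and \emph{admissible} along each double curve,
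\item its restriction to $Y_2$ is $h$-stable, and
\item on no bubble is it pulled back from $D$.
\end{enumerate}
\end{definition}

For $n=0$, admissibility is Bradlow stability on $D$. For $n>0$ and the zero section, it says that the Harder--Narasimhan slopes lie in a fixed interval of length $n$. Admissible pairs form a smooth Artin stack $\CA$ of finite type. Our first result addresses I.

\begin{thm}[cf.\ Theorem \ref{thm:proper} and Proposition \ref{prop:pot}]\label{thm:main}
After replacing $B$ by an \'etale neighborhood of $0$, there is a proper Deligne--Mumford stack $M\to B$ with a virtual class and the following fibers.
\begin{enumerate}[label=\roman*)]
\item $M_0$ parametrizes stable pairs of numerical type $(r,L,\chi)$ on expansions of $X_0$.
\item For $b\ne0$, $M_b$ is the moduli space of slope stable Bradlow pairs of this type on $X_b$, for the polarization $H+T\bar h$ and the parameter $\delta$, where $T\gg\delta\gg0$.
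\end{enumerate}
Integrals of tautological classes over $[M_b]^\vir$ are independent of $b\in B$.
\end{thm}

Our second result addresses II. The two components play different roles in it.

\begin{thm}[cf.\ Theorems \ref{thm:proper} and \ref{thm:glue}]\label{thm:dec}
There are moduli stacks $M_i(v_i)$ of relative stable pairs of type $v_i$ on $(Y_i,D)$, with virtual classes and restriction maps $\ev_i:M_i(v_i)\to\CA$. The stack $M_2(v_2)$ and the morphism $\ev_1$ are proper and Deligne--Mumford. For every multiplicative tautological class $\Phi$,
\[\int_{[M_b]^\vir}\Phi=\sum_{(v_1,v_2)}\int_{[M_2(v_2)]^\vir}\Phi_2\cdot\ev_2^*\ev_{1!}\bigl(\Phi_1\cap[M_1(v_1)]^\vir\bigr).\]
The finite sum, the classes $\Phi_i$ and the target of $\ev_{1!}$ are specified in \S\ref{sec:deg}.
\end{thm}

\begin{cor}\label{cor:gies}
Suppose that no sheaf of type $(r,L,\chi)$ on the geometric generic fiber is strictly $\bar h$-semistable. This holds if $\gcd(r,L\cdot h_0)=1$ for an integral class $h_0$ on $Y_2$ proportional to $h$. Then Theorem \ref{thm:dec} computes the tautological integrals over the Gieseker moduli space of $(X_b,H+T\bar h)$, for $T\gg0$.
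\end{cor}

For a fibration one may take $h_0=D$, which gives Kuhn's coprimality condition. Theorem \ref{thm:dec} also covers smoothings of an irreducible surface with one smooth double curve, since a base change of order two turns these into simple degenerations with $D$ disconnected. For fibered surfaces this is a non-separating node, a case left open in \cite{Ku}.

\paragraph{Background.}
Gieseker and Li \cite{GL} studied sheaves on expansions using a stability condition that involves all components at once. Such a condition does not decompose. Kuhn's idea was to impose stability on the double curves instead. When $n\ne0$, one cannot in general make the restriction to $D$ semistable by elementary modifications, but one can confine its slopes to an interval of length $n$. This idea comes from the optimal extensions of Chen and Sun \cite{CS} across the exceptional divisor of a point blowup.

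We show that this weaker condition still determines limits uniquely, one component at a time, from $Y_2$ towards $Y_1$. The main work is the existence of limits, as there is no base curve over which to form a relative Quot scheme. We construct limits that are admissible along part of the chain of bubbles, show that there is a longest such part, and show that it is the whole chain.

\paragraph{Structure of the paper.}
In \S2 we treat expansions and stability with respect to nef classes. The moduli stacks are constructed in \S3, whose core is Proposition \ref{prop:neck}. The degeneration formula is proved in \S4.

\paragraph{Relation to other work.}
Rank one is treated by Li and Wu \cite{LW}. For the degeneration to the normal cone of a point, Chen \cite{Ch} studies rank two bubbles that are trivial at infinity. Stable pairs go back to Bradlow \cite{Br}. Their use for handling strictly semistable sheaves on surfaces, and their obstruction theory on a smooth surface, are due to Mochizuki \cite{Mo}. The estimates of \S\ref{ss:nef} adapt those of Yoshioka \cite{Yo}.

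\paragraph{Further directions.}
As in \cite{Ku}, the degeneration selects a chamber of stability conditions on $X_b$. The passage to other chambers, and from pairs to sheaves outside the setting of Corollary \ref{cor:gies}, is wall-crossing on a smooth surface. This is the subject of \cite{Mo}, and we do not carry it out here. In particular, \cite{Mo} shows that the polarization is immaterial when $p_g>0$. We do not treat central fibers with more than two components, which \cite[Theorem 1.2]{Ku} allows in the fibered case, or with triple points.

\paragraph{Notations and Conventions.}
\begin{itemize}
\item Semistability means slope semistability, and HN stands for Harder--Narasimhan. We put $\Delta=c_1^2-2\rk\cdot\ch_2$.
\item From \cite{HL} we use Bogomolov's inequality, Grothendieck's boundedness lemma, and boundedness of semistable sheaves for an ample class.
\item $R=\Bbbk[[t]]$, where $\Bbbk\supset\mathbb C$ is algebraically closed, and $K$ is its fraction field. We replace $R$ by finite extensions when needed.
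\item A map or quotient \emph{kills} a section if it sends it to zero.
\item Let $F\to F'$ be a map of sheaves that are locally free along a smooth curve $C$ with normal bundle $N_C$. If it vanishes to order exactly $k$ along $C$, its \emph{leading coefficient} is the induced nonzero map $F|_C\to F'|_C\otimes N_C^{-k}$.
\end{itemize}

\section{Preliminaries}

\subsection{Expansions}

\begin{lem}
Either $D$ is connected or all its components have square zero.
\end{lem}
\begin{proof}
The normal bundles of $D$ in $Y_1$ and $Y_2$ are dual. Suppose that a component $D'$ has square $p>0$ on $Y_1$, say, and that $D''$ is another component. By the Hodge index theorem, $D''$ has square $-q<0$ on $Y_1$, and
\[0<(H|_{Y_1})^2\le (H\cdot D')^2/p-(H\cdot D'')^2/q.\]
The same argument on $Y_2$ shows that the right side is negative.
\end{proof}

When $n=0$, the Hodge index theorem also shows that the components of $D$ are numerically proportional on each $Y_i$.

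Let $N$ be the normal bundle of $D$ in $Y_1$. A \emph{bubble} is a copy of $p:P=\mathbb P(N\oplus\CO)\to D$. It has disjoint sections $D^\pm$ with normal bundles $N^{\pm1}$. We write $D^+$ for $D\subset Y_1$ and $D^-$ for $D\subset Y_2$. We put $h_S=h$ for $S=Y_2$, and $h_S=D^+$ for $S=Y_1,P$. These classes are nef, and they are big if $n>0$. If $D$ is disconnected, conditions on slopes over $P$ are imposed on each connected component.

The \emph{expansions} of $X_0$, $(Y_1,D)$ and $(Y_2,D)$ are the chains
\[Y_1\cup P\cup\dots\cup P\cup Y_2,\qquad Y_1\cup P\cup\dots\cup P,\qquad P\cup\dots\cup P\cup Y_2,\]
where each $D^+$ is glued to the next $D^-$. In the last two cases the unglued copy of $D$ is the \emph{relative divisor}. We pull back $H$ and $L$ to expansions without changing notation.

By \cite{Li,ACFW}, expansions are parametrized by smooth Artin stacks $\Exp\to B$, $\Exp_1$ and $\Exp_2$. The first has standard charts $\{t_0\cdots t_m=t\}$, over which the $j$-th double curve, counted from $Y_1$, has local equation $xy=t_j$. Its central fiber $\Exp_0$ is a reduced normal crossings divisor with normalization $\Exp_1\times\Exp_2$.

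\subsection{Line bundles on expansions}\label{ss:pic}

Each connected component of a double curve defines a \emph{twist}. This is the line bundle which is $\CO(D^-)$ and $\CO(-D^+)$ on the two adjacent surfaces, using only that component, and is trivial on the other surfaces. Intersection numbers on an expansion are summed over its components.

\begin{lem}\label{lem:pic}
Let $L'$ be a line bundle on an expansion of $X_0$ with $L'\cdot H=L'^2=0$. Then $L'$ is numerically a rational combination of twists, and the relative Picard stack is smooth over $\Exp$ at $L\otimes L'$.
\end{lem}
\begin{proof}
Twists are orthogonal to all line bundles. If $n>0$, we can use rational twists to make all degrees on double curves zero. So numerical classes modulo twists lie in the sum of the spaces $D^\perp$ of $Y_1$ and $Y_2$. This sum is nondegenerate with one positive direction, and the first claim follows from $H^2>0$.

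If $n=0$, some $L'-\lambda H$ is orthogonal to all double curves. Then $\lambda^2H^2=(L'-\lambda H)^2\le0$. Hence $\lambda=0$, and on each component $L'$ is numerically a multiple of a double curve. Its total $H$-degree is zero and the dual graph is connected, so it is a combination of twists.

For smoothness, work over the completion of a standard chart. The divisor $t_j=0$ is a sum $Z+Z'$ of two Cartier divisors meeting in the $j$-th double curve. Away from that curve, $\CO(Z)$ is trivialized by $1$ on one side and by $t_j^{-1}$ on the other. Gluing $\CO(Z)$ near one component of the curve to the trivial bundle elsewhere extends the corresponding twist.

The sheaf $R^1\pi_*\CO$ is locally free and commutes with base change \cite{DJ}. Taking exponentials, we see that elements of $\Pic^0$ extend, and that the Picard stack is smooth at every line bundle that extends. A numerically trivial line bundle has a power in $\Pic^0$ \cite{Kl}. Hence a power of $L'$ extends. Roots lift through nilpotent thickenings in characteristic zero, so $L'$ extends.
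\end{proof}

A line bundle on the geometric generic fiber of $\CX$ extends, after base change, to an expansion with regular total space. Its $h$-degree on $Y_2$ is independent of the extension, since $h$ is orthogonal to the components of $D$. This integer vanishes on the divisible group $\Pic^0$. It is therefore the intersection with a rational class $\bar h$, which is defined over an \'etale neighborhood of $0$. Specializing effective divisors shows that $\bar h$ is nef and nonzero. If $n=0$, the class $(H\cdot D)D$ on $Y_1$ gives the same $\bar h$.

\subsection{Stability with respect to a nef class}\label{ss:nef}

In this subsection $S$ is any smooth projective surface, $A$ is ample, $h\neq0$ is a nef rational class, and $A_T=A+Th$. Sheaves are torsion-free of rank at most $r$. A pair $(F,s)$ is \emph{$h$-stable} if $F$ is $h$-semistable and no nonzero torsion-free quotient of the same slope kills $s$.

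For a filtration of $F$ with factors $F_i$ of rank $r_i$, put $x_i=c_1(F_i)/r_i$. Then
\begin{equation}\label{eq:disc}
\frac{\Delta(F)}{\rk F}=\sum_i\frac{\Delta(F_i)}{r_i}-\sum_{i<j}\frac{r_ir_j}{\rk F}(x_i-x_j)^2.
\end{equation}
The \emph{limit factors} of $F$ are its HN factors for the lexicographic slope $(\mu_h,\mu_A)$. They are $A_T$-semistable for $T\gg0$. Applying \eqref{eq:disc} to them gives $\Delta(F)\geq0$ when $F$ is $h$-semistable. In that case \eqref{eq:disc} also gives $\Delta(F_i)\le\Delta(F)$ for every filtration with torsion-free factors of equal $h$-slope.

\begin{lem}\label{lem:walls}
There is $c>0$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item If $F$ is $A_T$-semistable for one $T\ge c(1+\Delta(F))$, then it is so for all such $T$, and it is $h$-semistable.
\item If $(F,s)$ is $h$-stable, then $c_1(F)\cdot A_T\geq0$ for $T=c(1+\Delta(F))$. The $h$-stable pairs with bounded $c_1$ and $\Delta$ form a bounded family.
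\item Given $C$, the following holds for $T\gg0$. If the HN slopes of $F$ for $A_T$ differ by at most $C$, then $\Delta(F)\ge0$. If also $\Delta(F)\le C$, then $F$ is $h$-semistable.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r!\,\xi$ be an integral class with $\xi\cdot h\ne0$ and $|\xi\cdot A_T|\le C$. Let $\xi',h'$ be the projections of $\xi,h$ to the negative definite space $A_T^\perp$. Then
\[|\xi'\cdot h'-\xi\cdot h|\le C/T,\qquad -h'^2=\bigl((h\cdot A)^2-h^2A^2\bigr)/A_T^2.\]
Cauchy--Schwarz gives
\begin{equation}\label{eq:wall}
-\xi^2\ge c'T\quad\text{for }T\geq T(C),
\end{equation}
with $c'>0$ independent of $\xi$.

i) The $T$ for which $F$ is semistable form an interval. At a positive endpoint, Grothendieck's lemma gives a saturated subsheaf with the same $A_T$-slope and a different $h$-slope. Bogomolov's inequality, \eqref{eq:disc} and \eqref{eq:wall} bound this endpoint linearly in $\Delta(F)$.

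ii) By i), the limit factors are $A_T$-semistable. The last one has the least slope and has a nonzero section, so $x_i\cdot A_T\geq0$ for all $i$. If $c_1$ and $\Delta$ are bounded, then so are the $x_i\cdot A_T$ and, by \eqref{eq:disc}, the $(x_i-x_j)^2$ and $\Delta(F_i)$. Thus the $x_i$, and then the $F_i$, are bounded.

iii) For the HN factors we have $(x_i-x_j)^2\le C^2/A_T^2$. So for $T\gg0$ the integer $\Delta(F)$ exceeds $-1$. If $\Delta(F)\le C$, then all $\Delta(F_i)$ and $(x_i-x_j)^2$ are bounded independently of $T$. The $F_i$ then have equal $h$-slopes by \eqref{eq:wall}, and they are $h$-semistable by i).
\end{proof}

\subsection{Models over a discrete valuation ring}

Let $\CY\to\Spec R$ be a constant family of smooth projective curves or surfaces, or a family of expansions with smooth generic fiber. A \emph{model} of a torsion-free pair $(E_K,s)$ is a flat coherent extension $\CE$ that contains $s$ and has pure special fiber $E_0$.

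A model is determined by its stalks at the generic points of the special fiber, which we call its \emph{lattices}. Every choice of lattices containing $s$ occurs: take the local sections of $E_K$ that lie in all of them. The \emph{reduction} of $\CE$ on a component $S$ is $E_0|_S$ modulo torsion. Away from the double curves it depends only on the lattice at $S$.

\begin{lem}\label{lem:langton}
Let $\sigma$ be an additive function of coherent sheaves on the special fiber. Assume that on each component it is the degree for a rational ample class plus a multiple of the rank. Define $\sigma$ on the generic fiber by specialization. Suppose that $s\neq0$ and that $(E_K,s)$ satisfies
\begin{equation}\label{eq:ss}
\sigma\le0\text{ on subsheaves},\qquad\sigma\ge0\text{ on quotients killing }s.
\end{equation}
Then the special fiber of some model satisfies \eqref{eq:ss}.
\end{lem}
\begin{proof}
This is Langton's argument \cite{La}, \cite[Theorem 2.B.1]{HL}. Use the abelian category of maps $W\otimes\CO\to F$, with $W$ a vector space, and put
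\[\vartheta=\sigma(F)-\sigma(E_K)\dim W.\]
Condition \eqref{eq:ss} says that $\vartheta\le0$ on subobjects. We allow $s$ to be rescaled by powers of $t$, since this can be undone at the end by rescaling the model.

On subobjects of the special fiber, $\vartheta$ is bounded above and takes values in a fixed closed discrete set. Let $\beta\ge0$ be its maximum. Sums of maximizers are maximizers, so there is a largest one $F$. Nonzero subobjects of the quotient $G$ have $\vartheta<0$, so $G$ is pure. The preimage of $F$ is a new model, with $0\to G\to E'_0\to F\to0$. Thus $\beta'\le\beta$. If equality holds, then $F'\cap G=0$, and the injections $F'\to F$ and $G\to G'$ have a common cokernel with $\vartheta=0$.

Suppose that iterating never gives $\beta=0$. Eventually $\beta$, the ranks of $F$ and $\dim W$ are constant, and the cokernels have codimension two. The increasing pure sheaves $G$ then lie in one reflexive hull, so they stabilize. From that stage on, the quotient of a model by its $j$-th successor is flat over $R/t^j$ with special fiber $G$. Grothendieck's existence theorem gives an $R$-flat quotient. Its kernel has $\vartheta=\beta>0$ on the generic fiber, a contradiction.
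\end{proof}

\begin{prop}\label{prop:start}
\begin{enumerate}[label=\roman*)]
\item Let $R$ dominate $\CO_{B,0}$. An $\bar h$-stable pair with $c_1\equiv L$ has a model on $\CX_R$ whose reduction on $Y_2$ is $h$-stable and, if $n=0$, whose reduction on $Y_1$ is $D$-stable.
\item For $(S,A,h)$ as in \S\ref{ss:nef}, an $h$-stable pair on $S_K$ has an $h$-stable limit.
\item For fixed Chern classes on $S$ and $T\gg\delta\gg0$, $h$-stability agrees with both slope stability and slope semistability of Bradlow pairs for $(A_T,\delta)$.
\end{enumerate}
\end{prop}
Here the Bradlow slope of a subsheaf $F$ is $(c_1(F)\cdot A_T+\epsilon\delta)/\rk F$, where $\epsilon=1$ if $s\in F$ and $\epsilon=0$ otherwise.

\begin{proof}
For i), put $h_2=h$. Put $h_1=(H\cdot D)D$ if $n=0$, and $h_1=0$ if $n>0$. For a sheaf $F$ on $X_0$, let $a(F)$ be the linear coefficient of its Hilbert polynomial, and set
\[b(F)=\sum_i\Bigl(c_1(F|_{Y_i\setminus D})-\tfrac{\rk_{Y_i}F}{r}L\Bigr)\cdot h_i,\qquad\rho(F)=\sum_{h_i\ne0}\rk_{Y_i}F.\]
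Let $\sigma=a+Tb-\tau\rho$, with $\tau$ chosen so that $\sigma(E_K)=-\delta$. On subsheaves of $E_K$, the function $a$ is bounded above and $b\le0$. A proper saturated subsheaf with $b=0$ does not contain $s$. Hence \eqref{eq:ss} holds for $T\gg\delta\gg0$.

Take the model of Lemma \ref{lem:langton}, with reductions $E_i$. The largest subsheaf $E_i^\circ\subset E_0$ supported on $Y_i$ satisfies $E_i(-D)\subset E_i^\circ\subset E_i$. If $h_i\ne0$, it follows from \eqref{eq:ss} that the HN slopes of $E_i$ and of $E^\circ_i$ for $H+Th_i$ differ by at most $\delta+2H\cdot D$.

We claim that for $h_i\neq0$, $\Delta(E_i)$ is bounded above independently of $\delta$ and of $T\gg\delta$. We use $0\to E_1^\circ\to E_0\to E_2\to0$. By Lemma \ref{lem:pic}, the first Chern classes of the outer terms differ numerically from $L$ by combinations of components of $D$.
\begin{itemize}
\item Let $n=0$, and choose $\nu_0$ so that $(L/r+\nu_0H-K_{Y_i}/2)\cdot D=0$. The value at $\nu_0$ of the Hilbert polynomial of each outer term is a constant minus $\Delta/2r$. Both discriminants are nonnegative by Lemma \ref{lem:walls} iii), so $\Delta(E_2)$ is bounded. The case of $E_1$ is symmetric.
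\item Let $n>0$, so that $\sigma=a$ on $Y_1$. By \eqref{eq:ss}, the $H$-slopes of subsheaves of $E_1$ are bounded above. A semistable quotient of $E_1$ either kills $s$ or has a nonzero section, so its slope is bounded below. Thus the HN slopes of $E_1$ and $E_1^\circ$ are bounded. Bogomolov's inequality and the Hodge index theorem bound $\chi(E_1^\circ)$ above. Hence $c_1(E_2)$ is bounded and $\chi(E_2)$ is bounded below.
\end{itemize}

By the claim and Lemma \ref{lem:walls} iii), $E_i$ is $h_i$-semistable when $h_i\ne0$. In this case let $F_i\subset E_i$ be a saturated subsheaf of least rank that contains $s$ and has $b=0$. It is zero, or it is an $h_i$-stable pair of bounded discriminant. If $h_1=0$, put $F_1=E_1$. By Lemma \ref{lem:walls} ii), the $a(F_i)$ are bounded below independently of $\delta$.

The kernel $F$ of $E_0\to\bigoplus E_i/F_i$ contains $s$. It also contains $\bigoplus F_i(-D)$, with torsion quotient. So \eqref{eq:ss} gives
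\[0\ge\sigma(F)+\delta\ge-C+\delta\bigl(1-\rho(F)/\rho(E_0)\bigr),\]
with $C$ independent of $\delta$. For large $\delta$ this forces $F_i=E_i$, which proves i).

The same proof with one component gives ii), the bound on $\Delta$ being automatic. Its second half shows that \eqref{eq:ss} implies $h$-stability. Its first paragraph shows that $h$-stability implies Bradlow stability, with uniform $\delta$ and $T$ by Lemma \ref{lem:walls} ii). This gives iii).
\end{proof}

Let $v$ be the valuation on $\bar K$, with valuation ring $\bar R$.

\begin{lem}\label{lem:min}
Let $U$ be an affine scheme of finite type over $R$, let $Z\subset U(\bar K)$ be constructible, and let $f\in\CO(U)$ be nowhere zero on $Z$. If $Z\cap U(\bar R)$ is nonempty, then $v(f)$ attains a minimum on it.
\end{lem}
\begin{proof}
Embed $U$ in an affine space with $f$ as a coordinate. Split $Z$ into finitely many irreducible locally closed subsets of coordinate tori. The image of such a subset under $v$ is the set of rational points of a finite union of closed rational polyhedra \cite[Theorems 3.2.3 and 3.3.5]{MS}. Integral points are those mapping to the nonnegative orthant. On a nonempty closed rational polyhedron in that orthant, each coordinate attains its minimum at a rational point.
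\end{proof}

\section{Moduli spaces of pairs on expansions}

\subsection{Stacks of stable pairs}

We fix an irrational number $\nu$. Let $\theta(F)=\chi(F\otimes H^\nu)$ be the value at $\nu$ of the polynomial $m\mapsto\chi(F\otimes H^m)$. The choice of $\nu$ is as follows.
\begin{itemize}
\item If $n>0$, we only require $\theta(\omega_D)<0$.
\item If $n=0$, all rank $r$ sheaves are understood to have the same degree as $L$ on each component of $D$. These components are numerically proportional, so there is one $\nu_0$ with $\chi(V\otimes H^{\nu_0})=0$ for such bundles $V$ on each of them. We take $\nu=\nu_0-\eta$ with $\eta>0$ sufficiently small.
\end{itemize}

A sheaf on $D$ is \emph{negative} if $\theta<0$ on its nonzero subsheaves, and \emph{positive} if $\theta>0$ on its nonzero quotients. There is no nonzero map from a positive sheaf to a negative one, and tensoring with $N^{-1}$ preserves negativity. No nonzero sheaf on $D$ has $\theta=0$. So, by the HN filtration, every sheaf has a positive subsheaf with negative quotient.

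\begin{definition}\label{def:adm}
A pair $(V,s)$, with $V$ a rank $r$ bundle on $D$, is \emph{admissible} if $V\otimes N^{-1}$ is negative and $V/\CO s$ is positive. A pair on a surface is \emph{admissible along} a copy of $D$ if it is locally free there and its restriction is admissible.
\end{definition}

For $n=0$ this says that, on each component, $V$ is semistable and no nonzero quotient bundle of the same slope kills $s$. In particular it does not depend on $\eta$. In general, admissible pairs satisfy
\begin{equation}\label{eq:hom}
\Hom(V/\CO s,\,V'\otimes N^{-k})=0\qquad(k\ge1).
\end{equation}
Admissibility is open, by Grothendieck's lemma and properness of Quot schemes. It bounds the HN slopes, because a semistable quotient not killing $s$ has nonnegative degree. So admissible pairs form a finite type stack $\CA$. The usual Quot construction presents $\CA$ as a quotient stack.

\begin{lem}\label{lem:curve}
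An admissible pair on $D_K$ has an admissible limit.
\end{lem}
\begin{proof}
Write $0\to V'\to V\to V''\to0$ with $V'$ positive and $V''$ negative. Langton's theorem, applied to the HN factors of $V'$, gives a limit of $V'$ with the same HN slopes. Lemma \ref{lem:langton} with $\sigma=\theta$ gives a negative limit of $V''$ whose quotient by $s$ is positive. Multiply the lattice of $V'$ by $t^{-j}$ for $j\gg0$. Then the extension class and $s$ are integral, and the resulting limit is admissible.
\end{proof}

\begin{definition}\label{def:stable}
A torsion-free rank $r$ pair $(E,s)$ on an expansion of $X_0$ or of $(Y_i,D)$ is \emph{stable} if
\begin{enumerate}[label=\roman*)]
\item it is admissible along the double curves and the relative divisor,
\item its restriction to $Y_2$ is $h$-stable, if $Y_2$ is a component, and
\item no bubble is \emph{trivial}, meaning that $E$ is pulled back from $D$ on it.
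\end{enumerate}
\end{definition}

On a fiber over $\Exp$, the pair has \emph{type} $(r,L,\chi)$ if $\chi(E)=\chi$ and $L'=\det E\otimes L^{-1}$ satisfies $L'\cdot H=L'^2=0$. On a smooth fiber the second condition means $c_1(E)\equiv L$.

On an expansion of $(Y_i,D)$, the bundle $\det E$ is uniquely a product of twists and a pullback from $Y_i$, as one sees from its degrees on the rulings. Let $\gamma_i\in\operatorname{NS}(Y_i)$ be the class of this pullback. It is locally constant in families, because a twist is given by a divisor of bubbles which disappears when its double curve is smoothed. The \emph{type} is $v_i=(\gamma_i,\chi_i)$, where $\chi_1=\chi(E(-D))$ and $\chi_2=\chi(E)$.

We write $M_i(v_i)$ for the stacks of relative stable pairs. Over the henselization of $B$ at $0$, let $M$ consist of the stable pairs of type $(r,L,\chi)$ over $0$ and the $\bar h$-stable ones over the generic point.

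\subsection{Energy and boundedness}

Put $e=-\theta$. The \emph{energy} of a sheaf $F$ on $S$ is $e(F)$ if $S=Y_2$, and $e(F(-D^+))$ if $S=Y_1$ or $P$. Suppose that $E$ is locally free along the double curves of an expansion. Filtering by components shows that the energies of its restrictions add up to $e(E)$, or to $e(E(-D))$ if there is an unglued $D^+$. This total depends only on the type.

\begin{lem}\label{lem:bubble}
A torsion-free pair on $P$ that is admissible along $D^+$ has nonnegative energy. The energy is zero exactly when the bubble is trivial.
\end{lem}
\begin{proof}
Let $V=E|_{D^+}$ and $G^i=R^ip_*E(-D^+)$. The energy is $\theta(G^1)-\theta(G^0)$.

A nonzero positive subsheaf $G\subset G^0$ would give a nonzero map $p^*G\to E(-D^+)$. Its leading coefficient along $D^+$ maps $G$ to $V\otimes N^{-k}$ with $k\ge1$, which is impossible. So $G^0$ is negative.

We have $\omega_{P/D}=\CO(-D^+-D^-)$. By duality, a nonzero negative quotient $G^1\to G$ would give a nonzero map $E\to p^*G(-D^-)$. This map kills $s$, as its target has no sections. Its leading coefficient along $D^+$ maps $V/\CO s$ to $G\otimes N^{-k}$ with $k\ge0$, which is impossible. So $G^1$ is positive.

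Thus the energy is nonnegative, and it vanishes exactly when $Rp_*E(-D^+)=0$. On a $\mathbb P^1$-bundle this is equivalent to $E\cong Lp^*Rp_*E$.
\end{proof}

\begin{lem}\label{lem:bound}
Let $S$ be $Y_1$, $Y_2$ or $P$, and consider a set of torsion-free rank $r$ pairs on $S$. If $n>0$, assume that their HN slopes for $h_S$ are bounded. If $n=0$, assume that they are $h_S$-stable. Then for each $C$, those of energy at most $C$ form a bounded family. In particular, the energy takes finitely many values below $C$.
\end{lem}
\begin{proof}
The energy differs from $e$ by a bounded amount. For $F$ of rank $q$, Riemann--Roch gives
\[e(F)=\frac{\Delta(F)}{2q}-\frac q2y^2+q\cdot\mathrm{const},\qquad y=\frac{c_1(F)}q+\nu H-\frac{K_S}2.\]
If $n>0$, apply this to the limit factors. Their $y\cdot h_S$ are bounded and $h_S^\perp$ is negative definite. So an upper bound on $e$ bounds their $y$ and $\Delta$. They then form a bounded family by Lemma \ref{lem:walls} i).

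If $n=0$, we may assume that $S$ is connected. Apply the formula to $E$ and write $y=z-\eta H$, so that $z\cdot h_S=0$ and $z^2\le0$. Then
\[e(E)=\frac{\Delta}{2r}-\frac r2z^2+\eta r\,z\cdot H+\mathrm{const}.\]
Lemma \ref{lem:walls} ii), with $A=H+h_S$, gives $z\cdot H\ge-c''(1+\Delta)$ with $c''$ independent of $\eta$. We take $\eta<1/(4r^2c'')$. An upper bound on $e$ then bounds $\Delta$, $z^2$ and $z\cdot H$, and hence $z$. Now apply Lemma \ref{lem:walls} ii) again.
\end{proof}

Pairs on $Y_1$ or $P$ that are admissible along $D^+$ satisfy the hypothesis of Lemma \ref{lem:bound}. Indeed, a saturated subsheaf restricts to a subsheaf on $D^+$.

\begin{prop}\label{prop:ft}
The stacks $M$ and $M_i(v_i)$ are algebraic and of finite type.
\end{prop}
\begin{proof}
We first show that they are open in the algebraic stack of all pairs on expansions. Purity and condition i) are open.

Condition ii) depends only on the restriction to $Y_2\setminus D$, and it is constructible by Proposition \ref{prop:start} iii). A destabilizing subsheaf specializes to a destabilizing subsheaf on $Y_2\setminus D$. This includes $\bar h$-destabilizing subsheaves on the generic fiber. So ii) is stable under generization, and hence open.

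The energy of a bubble is the sum of the energies of the bubbles to which it specializes. So iii) is open by Lemma \ref{lem:bubble}.

By Lemmas \ref{lem:pic} and \ref{lem:bound}, the energies on $Y_1$ and $Y_2$ are bounded below. By Lemmas \ref{lem:bubble} and \ref{lem:bound}, the energy of a nontrivial bubble has a positive lower bound. The total is fixed. So the number of bubbles and all restrictions to components are bounded, and therefore so are the pairs. On the generic fiber, use Lemma \ref{lem:walls} ii).
\end{proof}

\subsection{Uniqueness of limits}

\begin{lem}\label{lem:unique}
Two models of a pair on the same family have the same lattice at a component $S$ in each of the following cases.
\begin{enumerate}[label=\roman*)]
\item $S=Y_2$, and both reductions are $h$-stable.
\item Both are admissible along the double curve $D^+\subset S$, and their lattices agree on its other side.
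\item Both are admissible along the relative divisor $D^+\subset S$, and their restrictions to $D^+_R$ agree.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m$ be the pole order along $S$ of the identity map $\phi$ from one model to the other. Suppose $m>0$. Then $t^m\phi$ has a nonzero reduction on $S$, and this reduction kills $s$. In case i), its image is a torsion-free quotient of the same slope, contradicting stability. In the other cases it vanishes along $D^+$, and its leading coefficient contradicts \eqref{eq:hom}. So $m\le0$, and the lemma follows by symmetry.
\end{proof}

\subsection{Existence of limits}

\begin{lem}\label{lem:lift}
\begin{enumerate}[label=\roman*)]
\item Let $\CE$ be a model, and let $D^-\subset S$ be a double curve. Let $\bar E$ be a torsion-free sheaf on $S$ that contains $s$, is locally free along $D^-$, and agrees with the reduction of $\CE$ off $D^-$. After a base change, one can insert a bubble next to $S$ and choose a lattice there, so that the new model is locally free along $D^-\subset S$ and has reduction $\bar E$.
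\item Let $(E_K,s)$ be a pair on $S_K$ that is locally free along $D^\pm$, and let $V_R$ be a model of its restriction. Blow up $S_R$ in $D^\pm\times\Spec R/t^k$, for $k\gg0$. Then some model is locally free along the strict transform of $D^\pm_R$ and restricts to $V_R$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Cover $D^-$ by finitely many small affine opens $U$ with $xy=t^k$ and $S=\{x=t=0\}$. Let $\mathbf e$ be a column of $r$ sections of $\CE$ over $U[1/y]$ that reduce to a basis of $\bar E$. Let $\mathbf g$ be a column of generators of $\CE$ there. Then
\[\mathbf g=A_1\mathbf e+tA_2\mathbf g\]
for matrices $A_1,A_2$ over $\CO(U)[1/y]$. The columns $\mathbf e'$ chosen on other opens, and the section $s$, have the form $C_1\mathbf e+tC_2\mathbf g$. Here $C_1$ is regular, and $C_2$ has poles only along $y=0$. For $\mathbf e'$, the matrix $C_1$ is invertible along $D^-$.

Put $t=u^j$, and insert a bubble that meets $S$ in a double curve with equation $x'y=u$. For $i<j$, the function $t/y^i=x'^iu^{j-i}$ is regular near this curve and vanishes on $S$. So for $j\gg0$ the matrix $1-tA_2$ is invertible near the curve, and $\mathbf e$ is a basis of $\CE$ on the part of a neighborhood where $y\neq0$. The matrices
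\[C_1+tC_2(1-tA_2)^{-1}A_1\]
are regular near the curve and agree with $C_1$ on $S$. Hence the free modules with bases $\mathbf e$ glue to a bundle that contains $s$ and restricts to $\bar E$. Its stalk at the new bubble is the required lattice.

ii) Let $x$ be a local equation of $D^\pm$. Choose $\mathbf e$ over $U[1/t]$ restricting to a basis of $V_R$, and repeat the argument with $(x,t)$ in place of $(t,y)$. On the blowup $x=x't^k$, so for $i<k$ the function $x/t^i$ is regular and vanishes on the strict transform.
\end{proof}

A \emph{neck} is a family over $R$ with smooth generic fiber and reducible special fiber, obtained by base change from $\CX$ or from the degeneration of $Y_1$, $Y_2$ or $P$ to the normal cone of $D^\pm$. Its special fiber is $S_1\cup S_2$, with $D^+\subset S_1$ glued to $D^-\subset S_2$. We call $S_2$ the \emph{head} and $S_1$ the \emph{tail}. The \emph{head condition} on a model is the following.
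\begin{itemize}
\item If $S_2=Y_2$, the reduction on $Y_2$ is $h$-stable.
\item If $S_2=P$, the model is locally free along the relative divisor $D^+_R$ and restricts to a prescribed admissible pair $(V_R,s)$.
\end{itemize}
A \emph{solution} is a model on an expansion of the neck, over a finite extension of $R$, that satisfies the head condition and is admissible along all double curves.

Trivial bubbles between admissible curves can be inserted or contracted freely. Indeed, the contractions have rational fibers, and a bundle that is trivial on those fibers descends.

\begin{prop}\label{prop:neck}
Let $(E_K,s)$ be a pair on the generic fiber of a neck, with a model satisfying the head condition. If $n=0$, assume also that some lattice at the tail has $D^+$-stable reduction. Then there is a solution.
\end{prop}
\begin{proof}
Define a \emph{partial solution} in the same way, but with no condition along the double curve on the tail. If that curve has equation $xy=t_0$, call $v(t_0)$ the \emph{defect}. The given model is a partial solution. Suppose that there is no solution.

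\medskip\noindent\textbf{Step 1: The lattice at the tail.}
Given a partial solution, let $E^\circ\subset E_0$ be the largest subsheaf supported on $S_1$. We change the lattice at $S_1$ so that $E^\circ(D^+)$ satisfies the hypothesis of Lemma \ref{lem:bound}, with bounds independent of the partial solution. If $n=0$, we use the lattice provided.

Let $n>0$. Write $E(\Lambda)$ for the reduction on $S_1$ given by a lattice $\Lambda$, and take slopes with respect to $D^+$. If $(t_0)=(t^k)$, then $E(t^k\Lambda)\cong E(\Lambda)(D^+)$. Call $\Lambda$ \emph{good} if it contains $s$ and every nonzero torsion-free quotient of $E(\Lambda)$ killing $s$ has positive slope. Fix a lattice $\Lambda_0\ni s$. Then $t^{jk}\Lambda_0+\CO s$ is good for $j\gg0$.

Let $\Lambda$ be good, and let $j$ be minimal with $\Lambda\subset t^{-j}\Lambda_0$. If $j>0$, we get a nonzero map $E(\Lambda)\to E(t^{-j}\Lambda_0)$ killing $s$. The maximal slope of the target tends to $-\infty$ as $j$ grows, so $j$ is bounded above. Hence there is a maximal good lattice $\Lambda$, and we use it.

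Suppose that $E^\circ$ has a semistable subsheaf $F$ of positive slope. Let $\CE\subset\CE'\subset t^{-1}\CE$ be given by $\CE'/\CE=t^{-1}F$. This changes only the lattice at $S_1$, to some $\Lambda'\supsetneq\Lambda$. Every semistable quotient of $E(\Lambda')$ receives a nonzero map from $E(\Lambda)$ or from $F$. So $\Lambda'$ is good, a contradiction.

Thus $\mu_{\max}(E^\circ)\le0$. Goodness gives $\mu_{\min}(E(\Lambda))\ge0$, and $E(\Lambda)(-D^+)\subset E^\circ$. So the HN slopes of $E^\circ$ lie in $[-n,0]$.

\medskip\noindent\textbf{Step 2: The defect attains a minimum.}
Apply Step 1, and contract all trivial bubbles that do not meet the tail. The defect is unchanged. The total energy is now the sum of the energies of $E^\circ(D^+)$ and of the reductions on the other components. Lemma \ref{lem:bound} applies to each of these sheaves, and Lemma \ref{lem:bubble} applies to each bubble. As in Proposition \ref{prop:ft}, the number of bubbles is at most a fixed $m$, and the special fibers form a bounded family.

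Consider flat pairs on the standard expansion of the neck with parameters $t_0,\dots,t_m$. If the head is $P$, include an isomorphism with $(V_R,s)$ along $D^+$. Impose purity, the head condition, and admissibility along the double curves numbered $1,\dots,m$. These conditions are open, as in Proposition \ref{prop:ft}. We obtain an algebraic stack locally of finite type over $R$. Choose a smooth map to it from an affine scheme $U$ of finite type whose image contains our bounded family.

The set $Z\subset U(\bar K)$ of points whose object is isomorphic to the given generic one is constructible. Every partial solution prepared as above lifts to $Z\cap U(\bar R)$ by Hensel's lemma, after taking the unused $t_j$ to be units. Conversely, each point of $Z\cap U(\bar R)$ gives a partial solution of defect $v(t_0)$. Here $v(t_0)>0$, since otherwise it would be a solution. By Lemma \ref{lem:min}, some partial solution has least defect.

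\medskip\noindent\textbf{Step 3: The defect can be decreased.}
Let $S$ be the surface adjacent to the tail. Consider the torsion-free sheaves on $S$ that contain $s$ and agree with the reduction off $D^-$. By Lemma \ref{lem:bound}, one of them, $\bar E$, has least energy. Equivalently, it maximizes $\theta$. It is locally free along $D^-$, since otherwise taking the double dual there would increase $\theta$.

Put $V=\bar E|_{D^-}$. For a quotient $Q$ of $V/\CO s$, the kernel of $\bar E\to Q$ is a competitor, so $\theta(Q)\ge0$. For a subsheaf $F$ of $\bar E(D^-)/\bar E=V\otimes N^{-1}$, the preimage of $F$ is a competitor, so $\theta(F)\le0$. These inequalities are strict for nonzero $Q$ and $F$, since $\nu$ is irrational. Thus $(V,s)$ is admissible.

Lemma \ref{lem:lift} i) now gives a partial solution of smaller defect. This contradicts Step 2.
\end{proof}

We also need admissibility along a relative divisor $D^-$, where the limit cannot be prescribed.

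\begin{prop}\label{prop:out}
Let $(E_K,s)$ be a torsion-free pair on $S_K$ that is admissible along $D^-$. Assume either that $S=Y_2$ and the pair is $h$-stable, or that $S=P$, the pair is admissible along $D^+$, and an admissible limit on $D^+$ is prescribed. Then, after a base change, there is a model on an expansion of $S_R$ that satisfies the head condition and is admissible along all double curves and along the relative divisor $D^-$.
\end{prop}
\begin{proof}
The head condition can be met by Proposition \ref{prop:start} ii) or Lemma \ref{lem:lift} ii). Blow up $D^-\times\Spec R/t^k$, and contract the middle component if there is one. This gives a neck whose tail we say is \emph{at position $k$}. By Lemmas \ref{lem:curve} and \ref{lem:lift} ii), for all large $k$ there is a reference model $\CF$ that is admissible along the relative divisor $D^-$. If $n=0$, its reduction on the tail is $D^+$-stable, since $D^+\equiv D^-$. So Proposition \ref{prop:neck} gives a solution for each large $k$.

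By Lemma \ref{lem:unique}, two such solutions have the same lattices from the head up to and including the nearer tail. Their numbers of nontrivial bubbles are bounded by the energy, independently of $k$. We may therefore fix $k$ so that no solution has a nontrivial bubble strictly between position $k$ and its tail. Let $\CE$ on $\CY$ be the solution for this $k$. We show that it is admissible along $D^-$.

Work near $D^-_R=\{y=0\}$. Choose $c$ with $t^c\CE\subset\CF$ and $t^c\CF\subset\CE$, and let $j>2c$. After contracting trivial bubbles, the solution for $k+j$ is defined on the blowup of $(y,t^j)$. The chart $xy=t^j$ of this blowup contains $\CY_j=\CY\otimes R/t^j$ as the divisor $x=0$. Restricting to it, we get a bundle $\CG\ni s$ on $\CY_j$ that agrees with $\CE/t^j$ off $D^-$. Its special fiber $G_0$ is admissible along $D^-$.

Off $D^-$, multiplication by $t^c$ gives maps
\[\CG\to\CF/t^j,\qquad\CF/t^j\to\CG.\]
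Neither has a pole along $D^-$. Indeed, the leading polar coefficient would kill $s$, and its first nonzero term in the $t$-adic filtration would contradict \eqref{eq:hom}.

Let $U$ be a small affine open. If $f\in\CE(U)$, the second map shows that $t^{2c}f$ defines a section of $\CG$. The module $\CG[1/y]/\CG$ is flat over $R/t^j$ and $j>2c$, so the reduction of $f$ lies in $G_0$. Thus $E_0\subset G_0$.

Conversely, lift a section of $G_0$ to $\CG(U)$, and then to $f\in\CE(U[1/y])$. The first map gives $t^cf\in\CF(U)+t^j\CF(U[1/y])$. Since $t^{j-c}\CF\subset t\CE$, we can change $f$ without changing its reduction so that $f\in t^{-c}\CF(U)$. Then $f$ is a section of $E_K$ lying in the lattice of $\CE$, so $f\in\CE(U)$. Hence $E_0=G_0$ near $D^-$.
\end{proof}

\subsection{Properness}

\begin{thm}\label{thm:proper}
The stack $M_2(v_2)$ and the morphism $\ev_1:M_1(v_1)\to\CA$ are proper and Deligne--Mumford. So is $M$ over an \'etale neighborhood of $0\in B$.
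\end{thm}
\begin{proof}
We check the valuative criteria, working over the henselization for $M$.

Given two limits, pull them back to a common expansion. Apply Lemma \ref{lem:unique} to one component after another, starting from $Y_2$, or from the relative divisor in the case of $M_1$. Case iii) of the lemma is used to cross the double curves of the generic fiber. The two pullbacks therefore agree. Each of the original limits is recovered by contracting all trivial bubbles, so they agree as well. This proves separatedness. The automorphism groups, taken relative to $\CA$ for $M_1$, are affine and proper. So they are finite, and the Deligne--Mumford property follows.

For existence, first let $R$ dominate $\CO_{B,0}$. Propositions \ref{prop:start} i) and \ref{prop:neck} give a solution. Contracting its trivial bubbles gives a stable limit.

Next suppose that the generic fiber is an expansion of $X_0$ or of $(Y_i,D)$. We treat its components in the same order as above. On $Y_2$ and on each bubble, Proposition \ref{prop:out} gives a limit, whose restriction to $D^-_R$ we prescribe on the next component. On $Y_1$ we apply Lemma \ref{lem:lift} ii) and Proposition \ref{prop:neck}. If $n=0$, the lattice needed at this tail comes from Proposition \ref{prop:start} ii).

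Glue these limits and contract the trivial bubbles. This does not affect the generic fiber. Indeed, each generic bubble has positive energy, so it specializes to a chain containing a nontrivial bubble.

Over the generic point of $B$, use Proposition \ref{prop:start} ii) and the argument of Lemma \ref{lem:unique} i). Finally, $M$, its properness, and the description of its generic fiber in Proposition \ref{prop:start} iii) spread out to an \'etale neighborhood of $0$.
\end{proof}

\subsection{Perfect obstruction theories}

Let $\CP$, $\CP_1$ and $\CP_2$ be the parts of the relative Picard stacks over $\Exp$, $\Exp_1$ and $\Exp_2$ given by our types. The stack $\CP_i$ is smooth over $\Exp_i$, since it is locally a translate by twists of the Picard stack of $Y_i$. By Lemma \ref{lem:pic}, after shrinking $B$ we may replace $\CP$ by its smooth locus.

Stacks of pairs have natural derived enhancements. The determinant maps these to the derived Picard stacks, and its differential is the trace \cite{STV}. We give $M$ and $M_i$ the derived structures obtained by base change to the classical stacks $\CP$ and $\CP_i$. The relative tangent complex at $(E,s)$ is then
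\[\mathbb T=\operatorname{Cone}\bigl(R\Hom(E,E)_0\xrightarrow{\ s\ }R\Gamma(E)\bigr).\]

\begin{prop}\label{prop:pot}
The morphisms $M\to\CP$ and $M_i\to\CP_i$ are quasi-smooth. The determinant $\CA\to\mathcal Pic(D)$ is smooth.
\end{prop}
\begin{proof}
The surfaces are Gorenstein and $E$ is perfect. By Serre duality, $H^j(\mathbb T)=0$ for $j>2$, and $H^2(\mathbb T)$ is dual to the space of maps $f:E\to\omega$ for which $s\circ f:E\to E\otimes\omega$ is scalar. This composite has rank at most $1<r$, so it is zero. Thus $f$ vanishes on every component on which $s\ne0$.

If $s=0$ on a component, then $n>0$, the component is not $Y_2$, and $E|_{D^+}$ is positive. A leading coefficient of $f$ along $D^+$ would map $E|_{D^+}$ to $\omega_D\otimes N^{-k}$ with $k\ge0$. This line bundle is negative by the choice of $\nu$. So $f=0$, and $H^2(\mathbb T)=0$.

The same argument on $D$ shows that the relative tangent complex of $\CA$ has no $H^1$.
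\end{proof}

We define $[M]^\vir$ and $[M_i(v_i)]^\vir$ as the virtual pullbacks of the fundamental classes of $\CP$ and $\CP_i$. Quasi-smooth pullbacks are compatible with composition, base change and proper Deligne--Mumford pushforward, both in Chow groups and in rational Borel--Moore homology \cite{Ma,Kh}. In particular, $[M_b]^\vir$ is the Gysin restriction of $[M]^\vir$, and $[M_0]^\vir$ is the virtual pullback of $[\Exp_0]$.

\section{The degeneration formula}\label{sec:deg}

\subsection{Gluing of pairs}

Let $J^0\subset\Pic^0(D)$ be the sum of the images of $\Pic^0(Y_1)$ and $\Pic^0(Y_2)$. A \emph{splitting} is a pair of types $v_i=(\gamma_i,\chi_i)$ such that the components $\Pic^{\gamma_i}(Y_i)$ restrict into a common coset $J$ of $J^0$, and
\[\sum_i(\gamma_i-L)\cdot H=\sum_i(\gamma_i-L)^2=0,\qquad\chi_1+\chi_2=\chi.\]
Let $\CA_J\subset\CA$ be the substack on which the determinant lies in $J$. It is smooth by Proposition \ref{prop:pot}. From now on we regard $\ev_1$ and $\ev_2$ as maps to $\CA_J$, whose diagonal we denote by $\Delta_J$. Gluing along the relative divisors defines
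\[\Gamma:M_1(v_1)\times_{\CA_J}M_2(v_2)\to M_0.\]

\begin{thm}\label{thm:glue}
Only finitely many splittings give a nonempty fiber product. The maps $\Gamma$ are finite, and
\[[M_0]^\vir=\sum_{(v_1,v_2)}\Gamma_*\Delta_J^!\bigl([M_1(v_1)]^\vir\times[M_2(v_2)]^\vir\bigr).\]
\end{thm}
\begin{proof}
Let $\widetilde M$ be the base change of $M_0$ along the finite birational map $\Exp_1\times\Exp_2\to\Exp_0$. Its virtual class pushes forward to $[M_0]^\vir$.

A point of $\widetilde M$ is a stable pair with a chosen double curve. Each condition in Definition \ref{def:stable} concerns a single curve, bubble or $Y_i$. So a pair is stable exactly when its two halves are. The conditions defining its type become those defining a splitting. Hence
\begin{equation}\label{eq:cut}
\widetilde M=\coprod_{(v_1,v_2)}M_1(v_1)\times_{\CA_J}M_2(v_2).
\end{equation}
The union is finite, because $\widetilde M$ is of finite type.

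It remains to see that \eqref{eq:cut} respects derived structures. Bundles and sections glue along $D$ over any derived base. So the derived stack of pairs on the glued surface is the fiber product over $\CA$ of those of the two halves. Likewise, its derived Picard stack is a fiber product over $\mathcal Pic(D)$.

Let $\mathcal J\subset\mathcal Pic(D)$ be the preimage of $J$. The relevant part of the classical Picard stack of the glued surface is $\CP_1\times_{\mathcal J}\CP_2$. This product is transverse, by the definition of $J^0$, so it equals the derived fiber product. Since fiber products commute with one another, base change to it gives
\[M_1(v_1)\times_{\CA\times_{\mathcal Pic(D)}\mathcal J}M_2(v_2),\]
as required.
\end{proof}

\subsection{Invariants}

Let $\pi$ be the universal expansion over one of our stacks, and let $\CE$ be the universal sheaf. Write $\pi_!$ for integration over the fibers. The \emph{additive classes} are the linear combinations of
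\[\pi_!\bigl(f(\CE)\cdot\alpha\bigr),\qquad\ch_k(R\pi_*\CE),\qquad\ch_k\bigl(R\pi_*R\mathcal Hom(\CE,\CE)\bigr),\]
where $f$ is a polynomial in the Chern classes and $\alpha\in H^*(\CX,\QQ)$. On $M_1$, we tensor with $\CO(-D)$ before applying $R\pi_*$.

A \emph{tautological class} is a polynomial in additive classes. A \emph{multiplicative class} is a series $\Phi=\exp(\sum q_j\varphi_j)$, with $\varphi_j$ additive and $q_j$ formal variables. Every tautological class is a linear combination of coefficients of such series. The insertions defining virtual Euler characteristics and elliptic genera are included. We write $\Phi_i$ for the corresponding class on $M_i$.

The stack $\CA_J$ is a smooth quotient stack, so its Borel--Moore homology is identified with its cohomology. Since $\ev_1$ is proper and Deligne--Mumford, we obtain a class
\[\ev_{1!}\bigl(\Phi_1\cap[M_1(v_1)]^\vir\bigr)\]
in the completed cohomology of $\CA_J$. Thus $(Y_1,D)$ defines a cohomology class on $\CA_J$, while $(Y_2,D)$ defines a homology class.

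\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dec}]
The stacks and their virtual classes are given by Theorem \ref{thm:proper} and Proposition \ref{prop:pot}. Tautological classes are defined on all of $M$, which is proper over $B$. So their integrals over $[M_b]^\vir$ are independent of $b$.

Fiber integration over a glued surface is the sum of the integrals over its halves. We also have an exact sequence
\[0\to\CE_1(-D)\to\Gamma^*\CE\to\CE_2\to0,\]
and a corresponding triangle for $R\mathcal Hom(\CE,\CE)$. Hence $\Gamma^*\Phi=\Phi_1\Phi_2$. Cap Theorem \ref{thm:glue} with $\Phi$, and push each term forward to $M_2(v_2)$. Base change and the projection formula give Theorem \ref{thm:dec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gies}]
The coprimality condition rules out strictly semistable sheaves, because $h_0$-degrees on $Y_2$ are integers. By Lemma \ref{lem:walls} i), the $\bar h$-semistable sheaves are then exactly the points of the Gieseker space $G$ for $H+T\bar h$ with $T\gg0$, and all of them are stable. This identification spreads out over $B\setminus0$ after shrinking $B$.

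Tensor with a large power of $H$, changing $L$ and $\chi$ accordingly, so that these sheaves have no higher cohomology and $\chi>0$. Every nonzero section defines a stable pair. So $M_b\to G$ is smooth with fiber $\mathbb P^{\chi-1}$ and relative tangent bundle $\pi_*\CE/\CO$. By construction, $[M_b]^\vir$ is the pullback of the class $[G]^\vir$ given by the trace-free obstruction theory over the Picard scheme.

The tautological classes $\Psi$ on $G$ are the polynomials in the classes $\pi_!(\ch_k(\CE\otimes\det\CE^{-1/r})\,\alpha)$ and the Chern classes of the virtual tangent bundle. They pull back to tautological classes on $M_b$, and
\[\int_{[G]^\vir}\Psi=\frac1\chi\int_{[M_b]^\vir}\Psi\cdot c_{\chi-1}(R\pi_*\CE).\]
Theorem \ref{thm:dec} computes the right side.
\end{proof}

\end{document}
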